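\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\RMN}{\R^{M\times N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\ups}{\Upsilon^p_{\cR}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\GDM}{\mathrm{GDM}}
\newcommand{\rca}{\mathrm{rca}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Concentrations of gradients at nonsmooth boundaries]{Oscillations and concentrations of gradients at nonsmooth boundaries}
\author{Claude}
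\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"omer and Kru\v z\'ik characterized the DiPerna-Majda measures generated by gradients that are bounded in $L^p$, $p>1$, and subject to no boundary condition. They assumed a $C^1$ domain and a rotation invariant ring of test functions with a uniform continuity property. We remove both assumptions on the ring and extend the theorem to nonsmooth domains, where the tangent half-space is replaced by all blow-ups with moving base points. The characterization holds for every separable ring on a class of Lipschitz domains that allows edges and corners, and for the sphere compactification on every Lipschitz domain. For a general ring on a general Lipschitz domain, we show that no characterization of this type exists, and that atoms on the boundary are the only obstruction. A criterion for weak lower semicontinuity follows.
\end{abstract}

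\maketitle

\section{Introduction}

A weakly convergent sequence $(U_n)$ in $L^p$ can fail to converge strongly because it oscillates or because its mass concentrates on small sets. The measures of DiPerna and Majda \cite{DM} record both effects. Given a ring $\cR$ of bounded continuous functions, they represent the limits of $v_0(U_n)(1+|U_n|^p)$ for all $v_0\in\cR$. In the calculus of variations one needs to know which of these measures come from gradients.

For oscillations alone, the answer is due to Kinderlehrer and Pedregal \cite{KP}. Fonseca, M\"uller and Pedregal \cite{FMP} included interior concentrations, tested with $p$-homogeneous integrands. Ka\l amajska and Kru\v z\'ik \cite{KaKr} treated all separable rings, for sequences with fixed boundary values. If the boundary values are free, new concentrations appear at the boundary and the shape of the domain matters. For domains of class $C^1$, this case was solved by Kru\v z\'ik \cite{Kru} for the sphere compactification. Kr\"omer and Kru\v z\'ik \cite{KK} solved it for rings that are invariant under $v_0\mapsto v_0(\,\cdot\,Q)$, $Q\in SO(N)$, and whose elements satisfy
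\begin{equation}\label{uc}
|v_0(s)-v_0(t)|\le\alpha\Big(\frac{|s-t|}{1+|s|+|t|}\Big)
\end{equation}
with a modulus of continuity $\alpha$ depending on $v_0$. This excludes, for instance, $v_0(s)=\sin|s|$. They left open whether their condition at the boundary still describes lower semicontinuity along concentrating sequences when \eqref{uc} is dropped.

Other characterizations concern linear growth \cite{KR,BaKK}, general compactifications for $p=1$ \cite{Sen}, and other differential constraints \cite{AR,KRa}. On nonsmooth domains, conditions for lower semicontinuity that are tested on $\Om\cap B_\delta(x)$ itself appear in \cite{Kro,BeKK}. Quasiconvexity at conical boundary points was suggested by Ball and Marsden \cite{BM} and developed for strong local minimizers by Campos Cordero and Koumatos \cite{CK}. To our knowledge, for $p>1$ and free boundary values, \cite{KK} has remained the most general characterization of the measures.

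In this article we remove both extra assumptions on the ring and pass to nonsmooth domains. Theorem~\ref{main} extends the main theorem of \cite{KK} to all separable rings on a class of domains containing $C^1$ domains and Lipschitz polyhedra, and to all Lipschitz domains for the sphere compactification. Theorem~\ref{counter} shows that the two extensions cannot be combined, because the boundary may admit a concentration without admitting its small multiples. Theorem~\ref{general} covers all separable rings on all extension domains and shows that this can happen only at atoms. In that generality our condition at the atoms is not explicit.

In \cite{KK} the boundary is flattened. This perturbs all gradients, and \eqref{uc} controls the error. Our constructions instead leave the gradient exactly unchanged on a set that carries almost all of the energy. The main one, Lemma~\ref{scales}, cuts a Sobolev map into pieces each of which sees the boundary at only one scale. A piece can then be moved to any domain that is close in the Hausdorff sense. We use several known ideas. Point concentration measures and the splitting into a boundary and an interior part are taken from \cite{KK,Kro}, and the Hahn-Banach argument goes back to \cite{KP}. Blow-ups with moving base points are familiar in geometric measure theory, see e.g.~\cite{KT}. Cuts are selected by De Giorgi's slicing and by averaging over shifted grids.

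\section{Notation and preliminaries}

We write $y=(y',y_N)\in\R^{N-1}\times\R$, $\R^N_+:=\{y_N>0\}$ and $B_r:=B_r(0)$. The open $r$-neighborhood of a set $S$ is $(S)_r$. Matrices carry the Euclidean norm. Sobolev maps take values in $\R^M$, and maps in $W^{1,p}_0$ are extended by zero. For a compact metric space $Y$, $\rca^+(Y)$ is the set of finite nonnegative Borel measures on $Y$ with the weak$^*$ topology. We write $\|\cdot\|$ for the total variation norm and $\scp{\mu}{\psi}:=\int\psi\,d\mu$.

\subsection{Global assumptions}
Our standing hypotheses are:
\begin{itemize}
\item[(H1)] $1<p<\infty$, $M\ge1$ and $N\ge2$.
\item[(H2)] $\Om\subset\R^N$ is a bounded domain with the extension property in $W^{1,p}$, and $|\partial\Om|=0$.
\item[(H3)] $\cR$ is a separable, uniformly closed ring of bounded continuous functions on $\RMN$ that contains the constants and $C_c(\RMN)$.
\end{itemize}
By (H2), Poincar\'e's inequality and Rellich's theorem hold on $\Om$, and $C_c^\infty(\R^N)$ is dense in $W^{1,p}(\Om)$. A bounded open set with Lipschitz boundary has finitely many components, with disjoint closures, and these can be treated separately.

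Let $X$ be the metrizable compactification of $\RMN$ with $C(X)\cong\cR$, and let $X_\infty:=X\setminus\RMN$. We set $\ups:=\{v_0(1+|\cdot|^p)\mid v_0\in\cR\}$. Given $v\in\ups$ and $c\ge0$, we always write
\[
v_0(s):=\frac{v(s)}{1+|s|^p},\qquad f_c(s):=(v_0(s)+c)|s|^p .
\]
Note that $v-f_0=v_0$ is bounded. We say that $v$ has a \emph{recession function} $v_\infty$ if $v_\infty$ is continuous and positively $p$-homogeneous and $v(s)-v_\infty(s)=o(|s|^p)$ as $|s|\to\infty$. The corresponding functions $v_0$ form the ring of the sphere compactification.

\subsection{DiPerna-Majda measures}
For $U\in L^p(\Om;\RMN)$, define $[U]\in\rca^+(\overline\Om\times X)$ by
\[
\scp{[U]}{\psi}:=\int_\Om\psi(x,U(x))\,(1+|U(x)|^p)\,dx .
\]
The map $U\mapsto[U]$ is continuous on $L^p$. The topology of $\rca^+(\overline\Om\times X)$ is induced by the metric
\[
d(m,m'):=\sum_{i\ge1}2^{-i}|\scp{m-m'}{\psi_i}|\le\|m-m'\|,
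\]
where $(\psi_i)$ is dense in the unit ball of $C(\overline\Om\times X)$ and $\psi_1=1$. A sequence $(U_n)$ \emph{generates} $m$ if $[U_n]\to m$.

The set $\DM$ of DiPerna-Majda measures is the closure of $\{[U]\mid U\in L^p\}$. The set $\GDM$ of those generated by gradients is the closure of $\{[\nabla u]\mid u\in W^{1,p}(\Om)\}$. By (H2), each $m\in\GDM$ is generated by some $(\nabla u_n)$ such that $u_n$ has mean zero and converges weakly in $W^{1,p}$ and strongly in $L^p$.

We identify $m$ with its disintegration $(\sigma,\hat\nu)$. Here $\sigma\in\rca^+(\overline\Om)$, and $x\mapsto\hat\nu_x$ is a Borel family of probability measures on $X$. Let $\sigma=d_\sigma\,dx+\sigma_s$ be the Lebesgue decomposition. The part of $[U]$ on $\{|s|<L\}$ has first marginal at most $(1+L^p)\,dx$. Hence, for $m\in\DM$,
\begin{equation}\label{sing}
\hat\nu_x(X_\infty)=1\quad\text{for $\sigma_s$-a.e.~$x$, and in particular for $\sigma$-a.e.~$x\in\partial\Om$.}
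\end{equation}
The restriction of $m$ to $S\times X$ is denoted by $m|_S$. For $x\in\partial\Om$, the set of \emph{point concentration measures} is
\[
H_x:=\{\mu\in\rca^+(X)\mid [0]+\delta_x\otimes\mu\in\GDM\}.
\]

\subsection{Tangent domains and $p$-quasi-subcritical growth from below}
We write $Qv$ for the quasiconvex envelope of $v$, with $Qv\equiv-\infty$ if $v$ has no quasiconvex minorant, see \cite{Dac}.

For a Lipschitz function $\gamma:\R^{N-1}\to\R$, let $E_\gamma:=\{y_N>\gamma(y')\}$. For open sets, $E_n\to E$ means the following: each compact subset of $E$ lies in $E_n$ for large $n$, and each compact subset of $\R^N\setminus\overline E$ is disjoint from $E_n$ for large $n$. For epigraphs of uniformly Lipschitz functions, this is locally uniform convergence of the functions.

Suppose that $\Om$ is a Lipschitz domain and $x\in\partial\Om$. In suitable orthonormal coordinates, $\Om$ coincides near $x$ with $E_g$ for a $\Lambda$-Lipschitz function $g$. We regard gradients as linear maps, so this choice of coordinates requires no invariance of $\cR$. For $z\in\partial E_g$ and $r>0$, the set $(E_g-z)/r$ is the epigraph of the $\Lambda$-Lipschitz function
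\[
g_{z,r}(y'):=\frac{g(z'+ry')-g(z')}{r}.
\]

\begin{defn}\label{deftan}
An epigraph $E=E_\gamma$ is a \emph{tangent domain at $x$} if $(\Om-x_n)/r_n\to E$ for some $x_n\in\partial\Om$ with $x_n\to x$ and some $r_n\to0^+$. The set of tangent domains at $x$ is denoted by $\cT_x$. We call $\Om$ \emph{scale-stable at $x$} if, for every $E\in\cT_x$ and every sequence $\rho_n\to0^+$, there are a subsequence and points $x_n\in\partial\Om$ with $x_n\to x$ and $(\Om-x_n)/\rho_n\to E$.
\end{defn}

The set $\cT_x$ does not depend on the coordinates. It is nonempty and sequentially compact, by the Arzel\`a-Ascoli theorem and a diagonal argument. Moreover,
\begin{equation}\label{inv}
(E-z)/r\in\cT_x\quad\text{for all $E\in\cT_x$, $z\in\partial E$ and $r>0$,}
\end{equation}
as one sees by using the boundary points above $x_n'+r_nz'$ and the radii $rr_n$.

\begin{defn}\label{defqscb}
We say that $v\in\ups$ is \emph{$p$-quasi-subcritical from below} (\emph{$p$-qscb}) \emph{on $E$} if for every $\eps>0$ there is $C_\eps$ such that
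\[
\int_{E\cap B_1}v(\nabla\varphi)\,dy\ge-\eps\int_{E\cap B_1}|\nabla\varphi|^p\,dy-C_\eps\quad\text{for all }\varphi\in W_0^{1,p}(B_1).
\]
It is \emph{$p$-qscb at $x\in\partial\Om$} if it is $p$-qscb on every $E\in\cT_x$.
\end{defn}

Equivalently, $v$ is $p$-qscb on $E$ if $\int_Ef_\eps(\nabla\varphi)\,dy$ is bounded below on $W^{1,p}_0(B_1)$ for every $\eps>0$. If $\partial\Om$ is of class $C^1$ near $x$, then $\cT_x$ contains only the tangent half-space, and we recover the notion of \cite{Kro,KK}. If $v$ has a recession function, then $|v-v_\infty|\le\eps|\cdot|^p+C_\eps$ for every $\eps>0$. By homogeneity, $v$ is then $p$-qscb on $E$ if and only if
\begin{equation}\label{hom}
\int_Ev_\infty(\nabla\varphi)\,dy\ge0\quad\text{for all }\varphi\in W^{1,p}_0(B_1).
\end{equation}
The following variant makes sense on every domain satisfying (H2).

\begin{defn}\label{defweak}
We say that $v\in\ups$ is \emph{weakly $p$-qscb at $x\in\partial\Om$} if for every $\eps>0$ there is $\tau>0$ such that
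\[
\liminf_{R\to0^+}\ \inf_\varphi\int_{\Om\cap B_R(x)}\big(v(\nabla\varphi)+\eps|\nabla\varphi|^p\big)\,dy\ge0,
\]
where the infimum is over all $\varphi\in W^{1,p}_0(B_R(x))$ with $\int_\Om|\nabla\varphi|^p\,dy\le\tau$.
\end{defn}

\section{Results}

In all statements below, the exceptional null sets do not depend on $v$. Our main result is the following.

\begin{thm}\label{main}
Assume {\rm(H1)--(H3)}, let $\Om$ be a Lipschitz domain, and let $(\sigma,\hat\nu)\in\DM$. If $(\sigma,\hat\nu)\in\GDM$, then the following conditions hold.
\begin{enumerate}
\item[(i)] There is $u\in W^{1,p}(\Om)$ with
\[
\nabla u(x)=d_\sigma(x)\int_X\frac{s}{1+|s|^p}\,\hat\nu_x(ds)\quad\text{for a.e.~}x\in\Om.
\]
\item[(ii)] $Qv(\nabla u(x))\le d_\sigma(x)\scp{\hat\nu_x}{v_0}$ for a.e.~$x\in\Om$ and all $v\in\ups$.
\item[(iii)] $\int_{X_\infty}v_0\,d\hat\nu_x\ge0$ for $\sigma$-a.e.~$x\in\Om$ and all $v\in\ups$ with $Qv>-\infty$.
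\item[(iv)] $\int_{X_\infty}v_0\,d\hat\nu_x\ge0$ for $\sigma$-a.e.~$x\in\partial\Om$ and all $v\in\ups$ that are $p$-qscb at $x$.
\end{enumerate}
Conversely, {\rm(i)--(iv)} imply $(\sigma,\hat\nu)\in\GDM$ in each of the following two cases.
\begin{enumerate}
\item[(A)] Every $v\in\ups$ has a recession function.
\item[(B)] $\Om$ is scale-stable at $\sigma$-a.e.~$x\in\partial\Om$.
\end{enumerate}
\end{thm}

\begin{remark}
Case (A) places no further restriction on $\Om$, and case (B) places none on $\cR$. By Lemma~\ref{cones}, (B) holds for every Lipschitz domain that is locally $C^1$-diffeomorphic to a cone. Examples are $C^1$ domains, cylinders, Lipschitz polyhedra and their images under $C^1$-diffeomorphisms. For these domains, it suffices to test Definition~\ref{defqscb} on the tangent cone, see Remark~\ref{onecone}. For $C^1$ domains we obtain the main theorem of \cite{KK} with the same four conditions, but without \eqref{uc} and without rotation invariance.
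\end{remark}

Some hypothesis such as (A) or (B) is needed, even for the rings admitted in \cite{KK}.

\begin{thm}\label{counter}
Let $M=N\ge2$ and $1<p<\infty$. There exist
\begin{itemize}
\item a bounded Lipschitz domain $\Om$ whose boundary is differentiable at $0\in\partial\Om$ and smooth elsewhere,
\item a rotation invariant ring $\cR$ satisfying {\rm(H3)} and \eqref{uc}, and
\item a measure $\mu\in\rca^+(X)$,
\end{itemize}
such that $m_t:=[0]+t\,\delta_0\otimes\mu$ belongs to $\DM$ for all $t\ge0$ and to $\GDM$ for $t\in\{0,1\}$, but not to $\GDM$ for any sufficiently small $t>0$.
\end{thm}

The measures $m_t$, $t>0$, agree on $\Om$, have the same $\hat\nu$, and their marginals $\sigma$ have the same null sets. So no choice of test integrands in (iv) gives a characterization in this example. The next theorem shows that atoms are the only obstruction, even on extension domains.

\begin{thm}\label{general}
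Assume {\rm(H1)--(H3)} and let $(\sigma,\hat\nu)\in\DM$. Then $(\sigma,\hat\nu)\in\GDM$ if and only if {\rm(i)--(iii)} and the following two conditions hold.
\begin{enumerate}
\item[(iv$'$)] $\scp{\hat\nu_x}{v_0}\ge0$ for $\sigma$-a.e.~$x\in\partial\Om$ with $\sigma(\{x\})=0$ and all $v\in\ups$ that are weakly $p$-qscb at $x$.
\item[(v)] $\sigma(\{x\})\hat\nu_x\in H_x$ for every $x\in\partial\Om$ with $\sigma(\{x\})>0$.
\end{enumerate}
Suppose in addition that
\begin{equation}\label{slow}
\lim_{|s|\to\infty}\big(v_0(ts)-v_0(s)\big)=0\quad\text{for all $v_0\in\cR$ and $t>0$,}
\end{equation}
as is true in case {\rm(A)}. Then {\rm(v)} is equivalent to the inequalities in {\rm(iv$'$)} holding at the atoms as well.
\end{thm}

Theorems~\ref{main} and~\ref{general} are proved in Sections~\ref{secnec} and~\ref{secsuf}, and Theorem~\ref{counter} in Section~\ref{seccounter}. In Section~\ref{seclsc} we deduce a counterpart, on Lipschitz domains, of the half-ball criterion of \cite{Kro}.

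\begin{thm}\label{lsc}
Assume {\rm(H1)--(H3)} and let $\Om$ be a Lipschitz domain. Let $h(x,s)=h_0(x,s)(1+|s|^p)$ with $h_0\in C(\overline\Om\times X)$, and let $I(u):=\int_\Om h(x,\nabla u)\,dx$. Suppose that $h(x,\cdot)$ is quasiconvex for all $x\in\Om$ and $p$-qscb at $x$ for all $x\in\partial\Om$. Then $I$ is sequentially weakly lower semicontinuous on $W^{1,p}(\Om)$. The converse holds if, at each $x\in\partial\Om$, the function $h(x,\cdot)$ has a recession function or $\Om$ is scale-stable.
\end{thm}

\section{Auxiliary results for concentrating sequences and tangent domains}

We first check that $H_x$ agrees with the set of point concentration measures in \cite{KK}.

\begin{lem}\label{point}
Let $x\in\partial\Om$. Then $\mu\in H_x$ if and only if there are $R_n\to0^+$ and $u_n\in W^{1,p}_0(B_{R_n}(x))$ with
\begin{equation}\label{pointgen}
\int_\Om v_0(\nabla u_n)|\nabla u_n|^p\,dy\to\scp{\mu}{v_0}\quad\text{for all }v_0\in\cR.
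\end{equation}
If $R_n\to0^+$, $u_n\in W^{1,p}_0(B_{R_n}(x))$ and $\int_\Om|\nabla u_n|^p\,dy$ is bounded, then a subsequence satisfies \eqref{pointgen} for some $\mu\in H_x$.
\end{lem}

\begin{proof}
If \eqref{pointgen} holds, then $[\nabla u_n]\to[0]+\delta_x\otimes\mu$, so $\mu\in H_x$. The last assertion follows by weak$^*$ compactness.

Conversely, let $(\nabla w_n)$ generate $[0]+\delta_x\otimes\mu$, where $w_n$ has mean zero. Then $\nabla w_n\to0$ in $L^p(\Om\setminus B_r(x))$ for each $r>0$. Hence $w_n\to0$ weakly in $W^{1,p}(\Om)$ and strongly in $L^p(\Om)$. Extend $w_n$ to $\R^N$, and let $\eta_R\in C_c^\infty(B_R(x))$ equal $1$ on $B_{R/2}(x)$. The gradients of $\eta_Rw_n$ and $w_n$ agree on $B_{R/2}(x)$, and both tend to zero in $L^p(\Om\setminus B_{R/2}(x))$. So $(\eta_Rw_n)$ satisfies \eqref{pointgen} for each $R$, and we take a diagonal sequence.
\end{proof}

\begin{lem}\label{cones}
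Let $\Om$ be a Lipschitz domain and $x\in\partial\Om$. Let $\Gamma$ be an open set with $t\Gamma=\Gamma$ for all $t>0$. Suppose that $\Psi$ is a $C^1$-diffeomorphism on a neighborhood $V$ of $0$ with $\Psi(0)=x$ and $\Psi(\Gamma\cap V)=\Om\cap\Psi(V)$. Then $\Om$ is scale-stable at $x$.
\end{lem}

\begin{proof}
Replacing $\Gamma$ by a linear image, we may assume that $\nabla\Psi(0)$ is the identity. If $z_k\to0$ and $r_k\to0^+$, then the maps $y\mapsto(\Psi(z_k+r_ky)-\Psi(z_k))/r_k$ and their inverses converge to the identity locally uniformly. Therefore
\begin{equation}\label{samelimits}
(\Om-\Psi(z_k))/r_k\to E\quad\Longleftrightarrow\quad\Gamma-z_k/r_k\to E.
\end{equation}
Every $E\in\cT_x$ is such a limit with $z_k\in\partial\Gamma$. Given $\rho_n\to0^+$, choose a subsequence with $\rho_{n(k)}\le r_k$ and put $\tilde z_k:=\rho_{n(k)}z_k/r_k\in\partial\Gamma$. Then $\tilde z_k\to0$, and \eqref{samelimits} gives $(\Om-\Psi(\tilde z_k))/\rho_{n(k)}\to E$.
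\end{proof}

The next lemma is our main tool. Its constant $\theta$ does not depend on $u$, however strongly $\nabla u$ concentrates near the boundary.

\begin{lem}[separation of scales]\label{scales}
For all $\Lambda,\eps>0$ there are $\theta>0$ and $C_*>0$, depending only on $\Lambda,\eps,M,N,p$, with the following property. Let $E=E_\gamma$, where $\gamma$ is $\Lambda$-Lipschitz and $\gamma(0)=0$. Let $R>0$ and $u\in W_0^{1,p}(B_R)$. Then there are countably many balls $B^j=B_{r_j}(z_j)$ with $z_j\in\partial E$, maps $\varphi_j\in W^{1,p}_0(B^j)$, and pairwise disjoint open sets $A_j\subset B^j\cap(E+\theta r_je_N)$ such that:
\begin{enumerate}
\item[(a)] $\varphi_j-u$ is constant on $A_j$, and $\nabla u=0$ a.e.~on $E\setminus\bigcup_jA_j$.
\item[(b)] The numbers $d_j:=\int_{(E-\theta r_je_N)\setminus A_j}|\nabla\varphi_j|^p\,dy$ satisfy $\sum_jd_j\le\eps\int_E|\nabla u|^p\,dy$.
\item[(c)] $|z_j|+r_j\le C_*R$ for all $j$, and $\sum_jr_j^N\le C_*R^N$.
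\end{enumerate}
\end{lem}

\begin{proof}
In Steps 1--3 we assume that $E=\R^N_+$. Let $\cE:=\int_E|\nabla u|^p\,dy$, and let $K,L\ge2$ be integers to be chosen. Constants $C$ depend only on $M,N,p$.

\smallskip
\noindent\textbf{Step 1: Choice of the cuts.}
Put $S(h):=\{h<y_N<2h\}$. The strips $S(2^{i-kL}R)$ with integers $0\le i<L$ and $k\ge0$ are pairwise disjoint. Hence, for some $i$, the heights $h_k:=2^{i-kL}R$ satisfy
\begin{equation}\label{strips}
\sum_{k\ge0}\int_{S(h_k)}|\nabla u|^p\,dy\le\frac{\cE}{L}.
\end{equation}
Note that $R\le h_0\le2^LR$. On $\R^N_+$ we define the reflected maps
\[
w_k(y):=u\big(y',\,h_{k+1}+|y_N-h_{k+1}|\big).
\]
The number $\cE_k:=\int_{\{0<y_N<2h_k\}}|\nabla w_k|^p\,dy$ is the sum of the integrals of $|\nabla u|^p$ over $\{h_{k+1}<y_N<h_k\}$, $S(h_k)$ and $S(h_{k+1})$. Thus $\sum_k\cE_k\le3\cE$.

For each $k$, tile $\R^{N-1}$ by a grid of open cubes $Q$ of side $Kh_k$. Let $Q^*$ be the concentric cube of side $(K+2)h_k$. Each point lies in at most $2^{N-1}$ of the cubes $Q^*$. The periodic function $\sum_Q\chi_{Q^*\setminus Q}$ has mean $(1+2/K)^{N-1}-1\le C/K$. Averaging over translations, we find a grid $\mathcal Q_k$ with
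\begin{equation}\label{collars}
\sum_{Q\in\mathcal Q_k}\int_{(Q^*\setminus Q)\times(0,2h_k)}|\nabla w_k|^p\,dy\le\frac CK\,\cE_k .
\end{equation}

\smallskip
\noindent\textbf{Step 2: The pieces.}
The indices are the pairs $j=(k,Q)$ such that $Q\in\mathcal Q_k$ meets $\{|y'|<R\}$. Put
\[
A_j:=Q\times(h_{k+1},h_k),\qquad T_j:=Q^*\times(h_k,2h_k),\qquad W_j:=(Q^*\setminus Q)\times(0,h_k).
\]
Let $c_j$ be the mean of $u$ over $T_j$. Choose a Lipschitz function $\zeta_j:\R^N_+\to[0,1]$ with $\zeta_j=1$ on $Q\times(0,h_k)$, $\zeta_j=0$ outside $Q^*\times(0,2h_k)$ and $|\nabla\zeta_j|\le C/h_k$. Define
\[
\varphi_j:=\zeta_j\,(w_k-c_j)\quad\text{on }\R^N_+,
\]
and extend $\varphi_j$ to $\R^N$ as an even function of $y_N$. Let $z_j$ be the center of $Q\times\{0\}$, and set $r_j:=NKh_k$ and $\theta:=2^{-L}/(NK)$. Then $\varphi_j\in W_0^{1,p}(B^j)$ and $\theta r_j=h_{k+1}$.

The sets $A_j$ are disjoint and cover $B_R\cap\R^N_+$ up to a null set, so (a) holds. There are at most $(2+2R/(Kh_k))^{N-1}$ indices with a given $k$. Hence
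\[
\sum_jr_j^N\le C\sum_{k\ge0}Kh_k\,(Kh_k+R)^{N-1},
\]
and (c) holds with $C_*$ depending only on $K,L,N$.

\smallskip
\noindent\textbf{Step 3: The error.}
On $T_j$ we have $w_k=u$. The sides of this box are at most $2Kh_k$, so Poincar\'e's inequality gives
\[
\int_{T_j}|w_k-c_j|^p\,dy\le C(Kh_k)^p\int_{T_j}|\nabla u|^p\,dy.
\]
For a.e.~$(y',t)\in W_j$,
\[
|w_k(y',t)-c_j|\le|w_k(y',t+h_k)-c_j|+\int_0^{2h_k}|\partial_Nw_k(y',\tau)|\,d\tau .
\]
These two estimates and H\"older's inequality yield
\[
\int_{T_j\cup W_j}|\nabla\varphi_j|^p\,dy\le CK^p\int_{T_j}|\nabla u|^p\,dy+C\int_{(Q^*\setminus Q)\times(0,2h_k)}|\nabla w_k|^p\,dy .
\]
The remaining contributions to $d_j$ come from the mirror image of $W_j$, which obeys the same bound, and from
\[
\int_{Q\times(-h_{k+1},h_{k+1})}|\nabla\varphi_j|^p\,dy=2\int_{Q\times(h_{k+1},2h_{k+1})}|\nabla u|^p\,dy .
\]
Summing over $j$ and using \eqref{strips} and \eqref{collars}, we obtain
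\[
\sum_jd_j\le C\Big(\frac{K^p}{L}+\frac1K\Big)\cE .
\]
Choosing first $K$ and then $L$ large proves (b).

\smallskip
\noindent\textbf{Step 4: General epigraphs.}
The map $\Phi(y):=(y',y_N+\gamma(y'))$ fixes $0$, preserves volume, and maps $\R^N_++te_N$ onto $E+te_N$ for all $t$. Both $\Phi$ and $\Phi^{-1}$ are $\lambda$-Lipschitz with $\lambda:=1+\Lambda$. Apply the half-space case to $u\circ\Phi\in W^{1,p}_0(B_{\lambda R})$, with $\lambda^{-2p}\eps$ in place of $\eps$. Then replace $\varphi_j$, $A_j$, $z_j$, $r_j$, $\theta$ by $\varphi_j\circ\Phi^{-1}$, $\Phi(A_j)$, $\Phi(z_j)$, $\lambda r_j$, $\theta/\lambda$, and enlarge $C_*$.
\end{proof}

We say that a measurable set $E'$ is \emph{$\theta$-close to $E$ in $B=B_r(z)$} if
\[
B\cap(E+\theta re_N)\subset B\cap E'\subset E-\theta re_N.
\]
Suppose that $E'$ is $\theta$-close to $E$ in the ball $B^j$ of Lemma~\ref{scales}. Then $A_j\subset E'$, and for all $v\in\ups$ and $c\ge0$,
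\begin{equation}\label{move}
\Big|\int_{E'}f_c(\nabla\varphi_j)\,dy-\int_{A_j}f_c(\nabla u)\,dy\Big|\le(\|v_0\|_\infty+c)\,d_j .
\end{equation}
This estimate uses only the boundedness of $v_0$.

\section{Separating boundary and interior}

We show that any part of the boundary concentration of one gradient measure can be added to another. Without \eqref{uc}, even adding a bounded matrix to a concentrating sequence may change the generated measure. For this reason we first make the background map locally constant near most of the boundary.

\begin{lem}\label{flat}
Let $\lambda\in\rca^+(\partial\Om)$, $w\in W^{1,p}(\Om)$ and $\eps>0$. Then there are $\tilde w\in W^{1,p}(\Om)$ and an open set $V\subset\R^N$ such that
\[
\|\nabla\tilde w-\nabla w\|_{L^p(\Om)}<\eps,\qquad\nabla\tilde w=0\ \text{ on }V\cap\Om,\qquad\lambda(\partial\Om\setminus V)<\eps.
\]
\end{lem}

\begin{proof}
By density we may assume that $w\in C_c^\infty(\R^N)$. Fix $\tau\in(0,1)$ with $N\tau\|\lambda\|<\eps$, and let $q(t):=\lfloor t\rfloor+\min\{1,(t-\lfloor t\rfloor)/\tau\}$. For $h>0$ and $a\in[0,h)^N$, define $G:\R^N\to\R^N$ by
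\[
G_i(y):=a_i+h\,q\big((y_i-a_i)/h\big).
\]
Then $G$ is $\tau^{-1}$-Lipschitz and $|G(y)-y|\le\sqrt N h$. It is locally constant on the open set
\[
V_a:=\{y\mid y_i-a_i\notin h(\mathbb Z+[0,\tau])\text{ for all }i\}.
\]
For each $y$, the proportion of $a$ with $y\notin V_a$ is at most $N\tau$. By Fubini's theorem, we can choose $a=a(h)$ with $\lambda(\partial\Om\setminus V_a)<\eps$.

Let $\eta:\R^N\to[0,1]$ be $h^{-1}$-Lipschitz, equal to $1$ on $(\partial\Om)_h$ and equal to $0$ outside $(\partial\Om)_{2h}$. Put $\tilde w:=w+\eta\,(w\circ G-w)$ and $V:=V_a\cap(\partial\Om)_h$. Then $\nabla\tilde w=0$ on $V$, and $|\nabla\tilde w-\nabla w|\le C\chi_{(\partial\Om)_{2h}}$ with $C$ independent of $h$. It remains to take $h$ small.
\end{proof}

\begin{prop}\label{glue}
If $m,m'\in\GDM$ and $S\subset\partial\Om$ is a Borel set, then $m'+m|_S\in\GDM$.
\end{prop}

\begin{proof}
Since $\GDM$ is closed, we may assume that $m'=[\nabla z]$ with $z\in W^{1,p}(\Om)$. Let $(\nabla u_n)$ generate $m=(\sigma,\hat\nu)$, with $u_n\to u\in W^{1,p}(\Om)$ in $L^p$.

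Apply Lemma~\ref{flat} to $w=z-u$ and $\lambda=\sigma|_{\partial\Om}$, and put $\tilde z:=u+\tilde w$. Then $\nabla\tilde z=\nabla u$ on $V\cap\Om$. Choose a compact set $\Sigma\subset S\cap V$ with $\sigma(S\setminus\Sigma)<\eps$. As $\eps\to0$, we have $[\nabla\tilde z]+m|_\Sigma\to m'+m|_S$. So it suffices to prove that $[\nabla\tilde z]+m|_\Sigma\in\GDM$, and we may assume that $\Sigma\ne\emptyset$.

Let $\delta>0$ satisfy $(\Sigma)_{2\delta}\subset V$ and $\sigma(\{\dist(\cdot,\Sigma)=\delta\})=0$. Let $\eta:\R^N\to[0,1]$ be $\delta^{-1}$-Lipschitz, equal to $1$ on $(\Sigma)_\delta$ and equal to $0$ outside $(\Sigma)_{2\delta}$. Define
\[
w_n:=\tilde z+\eta\,(u_n-u).
\]
Then $\nabla w_n=\nabla u_n$ on $(\Sigma)_\delta$ and $\nabla w_n=\nabla\tilde z$ outside $(\Sigma)_{2\delta}$. In between, $|\nabla w_n|\le|\nabla u_n|+|\nabla u|+|u_n-u|/\delta$. Consequently,
\begin{multline*}
\limsup_{n\to\infty}\big\|[\nabla w_n]-[\nabla\tilde z]-[\nabla u_n]|_{(\Sigma)_\delta}\big\|\\
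\le C\sigma\big((\Sigma)_{3\delta}\setminus\Sigma\big)+C\int_{\Om\cap(\Sigma)_{2\delta}}(1+|\nabla u|^p)\,dx,
\end{multline*}
where $C$ depends only on $p$. By the choice of $\delta$, $[\nabla u_n]|_{(\Sigma)_\delta}\to m|_{(\Sigma)_\delta}$. As $\delta\to0$, the right-hand side above tends to zero and $m|_{(\Sigma)_\delta}\to m|_\Sigma$. Thus $[\nabla\tilde z]+m|_\Sigma$ has distance zero from $\GDM$.
\end{proof}

In particular,
\begin{equation}\label{addpoint}
m'+\delta_x\otimes\mu\in\GDM\quad\text{for all $m'\in\GDM$, $x\in\partial\Om$ and $\mu\in H_x$.}
\end{equation}
So the closed set $H_x$, which contains $0$, is stable under addition. It follows that
\[
K_x:=\{\mu\mid t\mu\in H_x\text{ for all }t>0\}
\]
is a weak$^*$-closed convex cone. Part (a) of the next lemma adapts the usual construction of the tangent cone of a closed semigroup.

\begin{lem}\label{dual}
Let $x\in\partial\Om$.
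\begin{enumerate}
\item[(a)] Let $m_k\in\GDM$, and let $S_k\subset\partial\Om$ be Borel sets with $0<a_k:=\|m_k|_{S_k}\|\to0$. If $a_k^{-1}m_k|_{S_k}\to\delta_x\otimes\mu$, then $\mu\in K_x$.
\item[(b)] For $v\in\ups$, the following are equivalent:
\begin{enumerate}
\item[(1)] $v$ is weakly $p$-qscb at $x$.
\item[(2)] For every $\eps>0$ there is $\tau>0$ such that $\scp\mu{v_0}\ge-\eps\|\mu\|$ for all $\mu\in H_x$ with $\|\mu\|\le\tau$.
\item[(3)] $\scp\mu{v_0}\ge0$ for all $\mu\in K_x$.
\end{enumerate}
\item[(c)] A measure $\mu\in\rca^+(X)$ lies in $K_x$ if and only if $\scp\mu{v_0}\ge0$ for all $v\in\ups$ that are weakly $p$-qscb at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $t>0$. Repeated use of Proposition~\ref{glue} gives $[0]+\lfloor t/a_k\rfloor\,m_k|_{S_k}\in\GDM$. These measures converge to $[0]+\delta_x\otimes t\mu$.

(b) We use Lemma~\ref{point}. If the lower limit in Definition~\ref{defweak} is nonnegative, then $\scp\mu{v_0}\ge-\eps\|\mu\|$ for all $\mu\in H_x$ with $\|\mu\|<\tau$. If it is negative, this inequality fails for some $\mu\in H_x$ with $\|\mu\|\le\tau$. Hence (1) and (2) are equivalent.

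Applying (2) to small multiples of $\mu\in K_x$ gives (3). If (2) fails, there are $\eps>0$ and $\mu_k\in H_x$ with $0<\|\mu_k\|\to0$ and $\scp{\mu_k}{v_0}<-\eps\|\mu_k\|$. By (a), any limit point $\mu$ of $\mu_k/\|\mu_k\|$ lies in $K_x$. It satisfies $\scp\mu{v_0}\le-\eps$, so (3) fails.

(c) This follows from (b) and the Hahn-Banach theorem, applied to the weak$^*$-closed convex cone $K_x\subset C(X)^*$.
\end{proof}

\section{Necessary conditions}\label{secnec}

For the interior we use the following result. It requires nothing of $\cR$ beyond (H3).

\begin{thm}[{\cite[Theorems 2.7 and 2.8]{KaKr}}]\label{interior}
Assume {\rm(H1)--(H3)} and let $(\sigma,\hat\nu)\in\DM$.
\begin{enumerate}
\item[(a)] If $(\sigma,\hat\nu)$ is generated by $(\nabla u_n)$ and $u_n\rightharpoonup u$ in $W^{1,p}(\Om)$, then {\rm(i)--(iii)} hold with this $u$.
\item[(b)] If {\rm(i)--(iii)} hold and $\sigma(\partial\Om)=0$, then $(\sigma,\hat\nu)\in\GDM$.
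\end{enumerate}
\end{thm}

At the boundary, we first reduce to point concentrations.

\begin{prop}\label{local}
Let $m=(\sigma,\hat\nu)\in\GDM$. Then {\rm(v)} holds, and $\hat\nu_x\in K_x$ for $\sigma$-a.e.~$x\in\partial\Om$ with $\sigma(\{x\})=0$.
\end{prop}

\begin{proof}
Condition (v) is Proposition~\ref{glue} with $m'=[0]$ and $S=\{x\}$.

Put $S_r:=\partial\Om\cap\overline{B_r(x)}$. We apply the Lebesgue-Besicovitch differentiation theorem for $\sigma|_{\partial\Om}$ to the functions $y\mapsto\scp{\hat\nu_y}{v_0}$, with $v_0$ in a countable dense subset of $\cR$. For $\sigma$-a.e.~$x\in\partial\Om$, we get $\sigma(S_r)>0$ for all $r>0$ and
\[
\sigma(S_r)^{-1}m|_{S_r}\to\delta_x\otimes\hat\nu_x\quad\text{as }r\to0 .
\]
If $x$ is not an atom, then $\sigma(S_r)\to0$, and Lemma~\ref{dual}(a) gives $\hat\nu_x\in K_x$.
\end{proof}

Together with Theorem~\ref{interior}(a) and Lemma~\ref{dual}(c), this proves necessity in Theorem~\ref{general}. It also shows that, for $\sigma$-a.e.~$x\in\partial\Om$, a positive multiple of $\hat\nu_x$ lies in $H_x$. In view of \eqref{sing}, necessity in Theorem~\ref{main} is therefore a consequence of the next proposition.

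\begin{prop}\label{nec}
Let $\Om$ be a Lipschitz domain, and let $v\in\ups$ be $p$-qscb at $x\in\partial\Om$. Then $\scp\mu{v_0}\ge0$ for all $\mu\in H_x$.
\end{prop}

\begin{proof}
We may assume that $x=0$ and that $\Om$ coincides with $E_g$ near $0$. Fix $\eps\in(0,1)$, and let $\theta$ and $C_*$ be given by Lemma~\ref{scales}.

Choose a finite $\theta/2$-net $\gamma_1,\dots,\gamma_J$ in $\{\gamma\mid E_\gamma\in\cT_x\}$, for the supremum norm on the unit ball of $\R^{N-1}$. There is $\rho>0$ such that each $g_{z,r}$ with $z\in\partial E_g$ and $|z|+r\le\rho$ is at distance less than $\theta$ from some $\gamma_i$. Otherwise the Arzel\`a-Ascoli theorem would produce a tangent domain at distance at least $\theta$ from the net. For this $i$, the set $E':=z+rE_{\gamma_i}$ is $\theta$-close to $E_g$ in $B_r(z)$.

Since $v$ is $p$-qscb on the finitely many sets $E_{\gamma_i}$, the rescaling $\varphi\mapsto r^{-1}\varphi(z+r\,\cdot)$ gives a constant $C$, independent of $z$ and $r$, with
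\begin{equation}\label{scaled}
\int_{E'}f_\eps(\nabla\varphi)\,dy\ge-Cr^N\quad\text{for all }\varphi\in W^{1,p}_0(B_r(z)).
\end{equation}

Let $R\le\rho/C_*$ be so small that $\Om\cap B_R=E_g\cap B_R$, and let $u\in W^{1,p}_0(B_R)$. Decompose $u$ by Lemma~\ref{scales} with $E=E_g$. Applying \eqref{move} and \eqref{scaled} in each ball $B^j$, we find
\begin{align*}
\int_\Om f_\eps(\nabla u)\,dy=\sum_j\int_{A_j}f_\eps(\nabla u)\,dy
&\ge-C\sum_jr_j^N-(\|v_0\|_\infty+1)\sum_jd_j\\
&\ge-CC_*R^N-\eps(\|v_0\|_\infty+1)\int_\Om|\nabla u|^p\,dy .
\end{align*}
For $\mu\in H_x$, Lemma~\ref{point} now gives $\scp\mu{v_0}\ge-\eps(\|v_0\|_\infty+2)\|\mu\|$. Let $\eps\to0$.
\end{proof}

\section{Sufficient conditions}\label{secsuf}

\subsection{Extension domains}

\begin{proof}[End of the proof of Theorem~\ref{general}]
Let $m=(\sigma,\hat\nu)\in\DM$ satisfy (i)--(iii), (iv$'$) and (v). If $(U_n)$ generates $m$, then a diagonal sequence of $U_n\chi_{\Om\setminus(\partial\Om)_\delta}$, with $\delta\to0$, generates $m|_\Om$. Thus $m|_\Om\in\DM$, and Theorem~\ref{interior}(b) gives $m|_\Om\in\GDM$.

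Let $Y\subset\partial\Om$ be the countable set of atoms of $\sigma$ on the boundary. Using (v) and \eqref{addpoint}, we add them one at a time. Since $\GDM$ is closed, $m|_{\Om\cup Y}\in\GDM$.

By (iv$'$) and Lemma~\ref{dual}(c), there is a Borel set $Z$ of full $\sigma$-measure in $\partial\Om\setminus Y$ such that $\hat\nu_x\in K_x$ for all $x\in Z$. The Borel map $x\mapsto\delta_x\otimes\hat\nu_x$ takes values in the compact set of probability measures on $\overline\Om\times X$. Given $\eps>0$, we can therefore split $Z$ into finitely many nonempty Borel sets $Z_j$ whose images have $d$-diameter at most $\eps$. Choose $x_j\in Z_j$. By the definition of $d$,
\[
d\Big(m|_Z,\ \sum_j\delta_{x_j}\otimes\sigma(Z_j)\hat\nu_{x_j}\Big)\le\eps\,\sigma(Z).
\]
Since $\sigma(Z_j)\hat\nu_{x_j}\in H_{x_j}$, \eqref{addpoint} gives
\[
m|_{\Om\cup Y}+\sum_j\delta_{x_j}\otimes\sigma(Z_j)\hat\nu_{x_j}\in\GDM .
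\]
Letting $\eps\to0$, we conclude that $m\in\GDM$.

Finally, assume \eqref{slow}. If $(u_n)$ generates $\mu$ as in Lemma~\ref{point}, then $(tu_n)$ generates $t^p\mu$, because bounded values of $\nabla u_n$ do not contribute to the limit \eqref{pointgen}. Hence $H_x=K_x$, and the last assertion follows from Lemma~\ref{dual}(c).
\end{proof}

\subsection{Lipschitz domains}

It remains to realize the concentrations of a tangent domain in $\Om$. For a general ring, the size of the gradient cannot be changed. The desired mass then dictates the spatial scale, and this is where scale-stability enters.

\begin{prop}\label{suf}
Let $\Om$ be a Lipschitz domain, $x\in\partial\Om$ and $v\in\ups$. Assume that $v$ has a recession function or that $\Om$ is scale-stable at $x$. If $v$ is not $p$-qscb at $x$, then there are $c>0$ and nonzero measures $\mu\in H_x$ of arbitrarily small norm with $\scp\mu{v_0}\le-c\|\mu\|$. In particular, $v$ is then not weakly $p$-qscb at $x$.
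\end{prop}

\begin{proof}
The last statement follows from the first by Lemma~\ref{dual}(b). Choose $E\in\cT_x$ on which $v$ is not $p$-qscb, and let $t>0$.

\smallskip
\noindent\textbf{Case 1: $v$ has a recession function.}
By \eqref{hom}, there is $\varphi\in W^{1,p}_0(B_1)$ with $\int_Ev_\infty(\nabla\varphi)\,dy<0$. Let $(\Om-x_n)/r_n\to E$ as in Definition~\ref{deftan}, and put
\[
w_n(y):=t\,r_n^{1-N/p}\varphi\big((y-x_n)/r_n\big).
\]
By Lemma~\ref{point}, a subsequence generates some $\mu\in H_x$. A change of variables gives
\[
\|\mu\|=t^p\int_E|\nabla\varphi|^p\,dy,\qquad\scp\mu{v_0}=t^p\int_Ev_\infty(\nabla\varphi)\,dy .
\]
Since $t$ is arbitrary, the assertion follows.

\smallskip
\noindent\textbf{Case 2: $\Om$ is scale-stable at $x$.}
There is $c>0$ such that $\int_Ef_{2c}(\nabla u)\,dy$ is not bounded below on $W_0^{1,p}(B_1)$. Put $b:=\|v_0\|_\infty+c$, and let $\theta$ and $C_*$ be given by Lemma~\ref{scales} for $\eps=c/b$.

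For each $n$, choose $u_n\in W_0^{1,p}(B_1)$ with $\int_Ef_{2c}(\nabla u_n)\,dy<-nC_*$, and decompose it by that lemma. Then
\[
\sum_j\Big(\int_{A_j}f_c(\nabla u_n)\,dy+b\,d_j\Big)\le\int_Ef_{2c}(\nabla u_n)\,dy<-n\sum_jr_j^N .
\]
Hence there is $j=j(n)$ with
\begin{equation}\label{badpiece}
\int_{A_j}f_c(\nabla u_n)\,dy+b\,d_j<-n\,r_j^N .
\end{equation}
For this $j$, set
\[
\psi_n(y):=\frac{\varphi_j(z_j+r_jy)}{r_j},\qquad E_n:=\frac{E-z_j}{r_j},\qquad a_n:=r_j^{-N}\int_{A_j}|\nabla u_n|^p\,dy .
\]
Then $\psi_n\in W^{1,p}_0(B_1)$, and $E_n\in\cT_x$ by \eqref{inv}. Since $f_c\ge-b|\cdot|^p$, \eqref{badpiece} implies $a_n>r_j^{-N}d_j+n/b$. In particular, $a_n\to\infty$. Together with \eqref{move} and \eqref{badpiece}, we obtain
\begin{equation}\label{robust}
\int_{E'}f_c(\nabla\psi_n)\,dy\le0\qquad\text{and}\qquad a_n\le\int_{E'}|\nabla\psi_n|^p\,dy\le2a_n
\end{equation}
for every set $E'$ that is $\theta$-close to $E_n$ in $B_1$.

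Passing to a subsequence, we may assume that $E_n\to E_\infty\in\cT_x$. Put $\rho_n:=(t/a_n)^{1/N}$, so that $\rho_n\to0$. By scale-stability, along a further subsequence there are $x_n\in\partial\Om$ with $x_n\to x$ and $(\Om-x_n)/\rho_n\to E_\infty$. Since $\theta$ does not depend on $n$, the set $(\Om-x_n)/\rho_n$ is $\theta$-close to $E_n$ in $B_1$ for large $n$. By \eqref{robust}, the maps $w_n(y):=\rho_n\psi_n((y-x_n)/\rho_n)$ satisfy
\[
\int_\Om f_c(\nabla w_n)\,dy\le0\qquad\text{and}\qquad t\le\int_\Om|\nabla w_n|^p\,dy\le2t .
\]
Their supports shrink to $x$. Lemma~\ref{point} yields $\mu\in H_x$ with $t\le\|\mu\|\le2t$ and $\scp\mu{v_0}\le-c\|\mu\|$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Assume (i)--(iv), and (A) or (B). By Proposition~\ref{suf}, for $\sigma$-a.e.~$x\in\partial\Om$, every $v$ that is weakly $p$-qscb at $x$ is $p$-qscb at $x$. So (iv), \eqref{sing} and Lemma~\ref{dual}(c) give $\hat\nu_x\in K_x$ for $\sigma$-a.e.~$x\in\partial\Om$, including all atoms. Thus (iv$'$) and (v) hold, and Theorem~\ref{general} applies.
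\end{proof}

\begin{remark}
Let $\Om$ be scale-stable at $x$. By Lemma~\ref{point} and Propositions~\ref{nec} and~\ref{suf}, a continuous $v$ with $|v|\le C(1+|\cdot|^p)$ is $p$-qscb at $x$ if and only if
\[
\liminf_{n\to\infty}\int_\Om v(\nabla u_n)\,dy\ge|\Om|\,v(0)
\]
for all bounded sequences in $W^{1,p}(\Om)$ whose supports shrink to $x$. For concentrations at a boundary point, this answers the question from \cite{KK} mentioned in the introduction.
\end{remark}

\begin{remark}\label{onecone}
In the setting of Lemma~\ref{cones}, with $\nabla\Psi(0)$ the identity, $v$ is $p$-qscb at $x$ if and only if it is $p$-qscb on $\Gamma$. Indeed, $\Gamma\in\cT_x$ by \eqref{samelimits}, which gives one direction. For the other, let $\Om'$ be a bounded Lipschitz domain that coincides with $\Gamma$ near $0$. It is scale-stable at $0$, and by \eqref{samelimits} its set of tangent domains at $0$ is $\cT_x$. If $v$ is $p$-qscb on $\Gamma$, then $\scp\mu{v_0}\ge-\eps\|\mu\|-C_\eps$ for all point concentration measures $\mu$ of $\Om'$ at $0$. Hence $\scp{\mu}{v_0}\ge0$ on the cone $K_0$ of $\Om'$. Now apply Lemma~\ref{dual}(b) and Proposition~\ref{suf} to $\Om'$.
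\end{remark}

\section{Construction of the counterexample}\label{seccounter}

We attach long smooth fingers of very different sizes to a flat boundary. Bending a finger violates the Korn inequality of the half-space. The ring detects the size of the gradient, and so ties the mass of this concentration to the size of the finger. The resulting nonlinear inequality \eqref{lions} plays the same role as the one in Lions' concentration-compactness lemma \cite{Lions}.

\begin{proof}[Proof of Theorem~\ref{counter}]
Write $s^\sym:=(s+s^T)/2$. Korn's second inequality states that $\|\nabla u\|_{L^p}\le C(\|(\nabla u)^\sym\|_{L^p}+\|u\|_{L^p})$ on a bounded Lipschitz domain, see e.g.~\cite{DuMu}. Using it on a half-ball and rescaling, we get $\kappa_0=\kappa_0(N,p)$ with
\begin{equation}\label{korn}
\int_{\R^N_+}|\nabla u|^p\,dy\le\kappa_0\int_{\R^N_+}|(\nabla u)^\sym|^p\,dy
\end{equation}
for all compactly supported $u\in W^{1,p}(\R^N)$.

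If $\gamma$ is $\delta$-Lipschitz, composition with $y\mapsto(y',y_N+\gamma(y'))$ changes gradients by a relative error of at most $\delta$. For small $\delta=\delta(N,p)$, this error can be absorbed in \eqref{korn}. So \eqref{korn} holds on all rotated epigraphs of $\delta$-Lipschitz functions, with a constant $\kappa_1(N,p)$.

\smallskip
\noindent\textbf{Step 1: One finger.}
Fix $\beta\in C_c^\infty((-1,1)^{N-1};[0,1])$ with $\beta=1$ on $[-\frac12,\frac12]^{N-1}$. For $\ell>2$, put
\[
E:=E_{-\ell\beta},\qquad P:=E\setminus\R^N_+,\qquad D:=\{y\in E\mid y'\in(-2,2)^{N-1},\ y_N<1\}.
\]
Cover $\overline P$ by finitely many balls of equal radius less than $\frac12$, centered in $\overline P$, such that the doubled balls overlap at most $C(N)$ times. If the radius is small, depending on $\ell$, then in each doubled ball $E$ coincides with a rotated epigraph of a $\delta$-Lipschitz function.

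Let $\bar u$ be the mean of $u$ over $D$. We multiply $u-\bar u$ by cut-off functions for these balls, apply Korn's inequality and sum. This gives
\[
\int_P|\nabla u|^p\,dy\le\kappa_2\int_D|(\nabla u)^\sym|^p\,dy+C_\ell\int_D|u-\bar u|^p\,dy,
\]
where $\kappa_2=\kappa_2(N,p)$ does not depend on $\ell$. Ehrling's lemma and the $L^1$ Poincar\'e inequality on the Lipschitz domain $D$ then yield
\begin{equation}\label{finger}
\int_P|\nabla u|^p\,dy\le\kappa_2\int_D|(\nabla u)^\sym|^p\,dy+\frac12\int_D|\nabla u|^p\,dy+C'_\ell\Big(\int_D|\nabla u|\,dy\Big)^p .
\end{equation}

Define
\[
F(s):=2(\kappa_0+\kappa_2)|s^\sym|^p-|s|^p,\qquad F_0(s):=\frac{F(s)}{1+|s|^p}.
\]
Let $W\ne0$ be a skew-symmetric matrix. Let $\zeta\in C^\infty(\R)$ equal $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. Choose $\varphi\in C_c^\infty(\R^N)$ with $\varphi(y)=\zeta(y_N)Wy$ on $E$. Then $\int_E|(\nabla\varphi)^\sym|^p\,dy$ is bounded independently of $\ell$, while $\int_E|\nabla\varphi|^p\,dy\ge(\ell-2)|W|^p$. We fix $\ell$ so large that
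\[
\int_EF(\nabla\varphi)\,dy=:-2a<0 .
\]

\smallskip
\noindent\textbf{Step 2: The domain.}
Let $t_n:=2^{n^2}$, $r_n:=t_n^{-p/N}$ and $z_n:=e_1/n$. Choose $n_0$ so large that the sets $D_n:=z_n+r_nD$, $n\ge n_0$, lie in $B_{1/2}$ and have disjoint projections onto $\R^{N-1}$. Let $\Om_0\subset\R^N_+$ be a bounded smooth domain containing $B_1\cap\R^N_+$, and put
\[
\Om:=\Om_0\cup\bigcup_{n\ge n_0}(z_n+r_nP).
\]
In $B_1$, this is the epigraph of
\[
g(y'):=-\ell\sum_{n\ge n_0}r_n\,\beta\big((y'-z_n')/r_n\big).
\]
The function $g$ is Lipschitz, smooth away from $0$, and satisfies $g(y')=o(|y'|)$. So $\Om$ has the asserted regularity.

We add \eqref{korn} and the rescaled inequalities \eqref{finger} on all $D_n$, and absorb the terms with the factor $\frac12$. Since $r_n^{N(1-p)}=t_n^{p(p-1)}$, this gives
\begin{equation}\label{global}
\int_\Om F(\nabla u)\,dy\ge-2C'_\ell\sum_{n\ge n_0}\Big(t_n^{p-1}\int_{D_n}|\nabla u|\,dy\Big)^p\quad\text{for all }u\in W^{1,p}_0(B_1).
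\end{equation}

\smallskip
\noindent\textbf{Step 3: The ring.}
For $\lambda\ge1$, to be chosen later, let
\[
\omega(s):=\min\Big\{1,\ \lambda^{-1}\inf_{k\ge1}\big|\log(1+|s|)-\log t_k\big|\Big\}.
\]
Let $\cR$ be the closed ring generated by $\omega$ and the ring of the sphere compactification. It satisfies (H3) and is rotation invariant. The function $\omega$ satisfies \eqref{uc}, because
\[
|\log(1+|s|)-\log(1+|\tilde s|)|\le\frac{2q}{1-q},\qquad\text{where }q:=\frac{|s-\tilde s|}{1+|s|+|\tilde s|}.
\]
The bounded functions satisfying \eqref{uc} form a closed ring that contains the ring of the sphere compactification. Hence all of $\cR$ satisfies \eqref{uc}.

Let $n$ be so large that $t_n\ge2e^\lambda$. If $\omega(s)<1$, then $|s|\le e^\lambda t_{n-1}$ or $|s|\ge e^{-\lambda}t_n/2$. Thus, for all $s$,
\[
|s|\le e^\lambda t_{n-1}+(2e^\lambda/t_n)^{p-1}|s|^p+\omega(s)^{1/p}|s| .
\]
Since $|D_n|=t_n^{-p}|D|$, H\"older's inequality gives
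\begin{multline*}
\Big(t_n^{p-1}\int_{D_n}|\nabla u|\,dy\Big)^p\le C_\lambda\Big(\frac{t_{n-1}}{t_n}\Big)^p+C_\lambda\Big(\int_{D_n}|\nabla u|^p\,dy\Big)^p\\
+(3|D|)^{p-1}\int_{D_n}\omega(\nabla u)|\nabla u|^p\,dy .
\end{multline*}
We insert this into \eqref{global}, for a sequence as in Lemma~\ref{point} with $x=0$. Only those $D_n$ that meet the shrinking supports contribute, and $\sum_n(t_{n-1}/t_n)^p<\infty$. In the limit we obtain
\begin{equation}\label{lions}
\scp{\mu'}{F_0+C_1\omega}\ge-C'_\lambda\|\mu'\|^p\quad\text{for all }\mu'\in H_0,
\end{equation}
where $C_1:=2C'_\ell(3|D|)^{p-1}$ does not depend on $\lambda$.

\smallskip
\noindent\textbf{Step 4: The measure.}
Fix $\lambda$ so large that
\[
\frac{C_1}{\lambda}\int_{E\cap\{\nabla\varphi\neq0\}}\big|\log|\nabla\varphi|\big|\,|\nabla\varphi|^p\,dy\le a .
\]
Put $u_n(y):=t_nr_n\varphi((y-z_n)/r_n)$. For large $n$, the set $(\Om-z_n)/r_n$ coincides with $E$ on the support of $\varphi$. Since $t_n^pr_n^N=1$, Lemma~\ref{point} gives $\mu\in H_0$ such that, along a subsequence,
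\[
\scp\mu{v_0}=\lim_{n\to\infty}\int_Ev_0(t_n\nabla\varphi)|\nabla\varphi|^p\,dy\quad\text{for all }v_0\in\cR .
\]
In particular, $\scp\mu{F_0}=-2a$. For $s\ne0$ we have $\limsup_n\omega(t_ns)\le\lambda^{-1}|\log|s||$, so $C_1\scp\mu\omega\le a$ by Fatou's lemma.

If $t>0$ and $t\mu\in H_0$, then \eqref{lions} gives $at\le C'_\lambda t^p\|\mu\|^p$. Since $p>1$, this is false for small $t$. Hence $m_0,m_1\in\GDM$, but $m_t\notin\GDM$ for small $t>0$. Finally, $m_t\in\DM$ for every $t>0$, because along the same subsequence it is generated by
\[
U_n(y):=t_n\,(\chi_E\nabla\varphi)\Big(\frac{y-e_N/n}{t^{1/N}r_n}\Big).\qedhere
\]
\end{proof}

\begin{remark}
The example also shows why the base points in Definition~\ref{deftan} must be allowed to move, even in case (A). The only blow-up of $\Om$ centered at $0$ is $\R^N_+$, and $F$ is $p$-qscb on $\R^N_+$ by \eqref{korn}. Nevertheless $\scp\mu{F_0}<0$.
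\end{remark}

\section{Proof of the lower semicontinuity result}\label{seclsc}

\begin{proof}[Proof of Theorem~\ref{lsc}]
Let $u_n\rightharpoonup u$ in $W^{1,p}(\Om)$. Pass to a subsequence that realizes $\liminf I(u_n)$ and whose gradients generate some $(\sigma,\hat\nu)$. Then
\[
\lim_{n\to\infty}I(u_n)=\int_\Om d_\sigma(x)\scp{\hat\nu_x}{h_0(x,\cdot)}\,dx+\int_{\overline\Om}\scp{\hat\nu_x}{h_0(x,\cdot)}\,\sigma_s(dx).
\]
Conditions (i)--(iv) of Theorem~\ref{main} hold, with the weak limit $u$. The first integral is at least $I(u)$, by (ii) and quasiconvexity. The second is nonnegative, by \eqref{sing}, (iii) and (iv).

Conversely, let $I$ be sequentially weakly lower semicontinuous. Then $h(x,\cdot)$ is quasiconvex for all $x\in\Om$ by Morrey's theorem, see \cite{Dac}. Suppose that $h(x,\cdot)$ is not $p$-qscb at some $x\in\partial\Om$. Proposition~\ref{suf} gives $\mu\in H_x$ with $\scp\mu{h_0(x,\cdot)}<0$. As in the proof of Lemma~\ref{point}, the measure $[0]+\delta_x\otimes\mu$ is generated by the gradients of a sequence $w_n\rightharpoonup0$. Then
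\[
I(w_n)\to I(0)+\scp\mu{h_0(x,\cdot)}<I(0),
\]
a contradiction.
\end{proof}

\end{document}
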